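# Proof of the Supersymmetric σ-Model for Diffusive Scattering with Resonances of Arbitrary Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the orthogonal random-matrix model of a disordered medium with resonant scatterers converges to a supersymmetric non-linear σ-model as the number of orbitals per slice grows. The proof applies at the band center to any number of Green functions, any finite network of slices, and any ratio of resonance width to level spacing. Each resonance adds a logarithm to the action. Linearizing it gives the known rescaling of the mean level spacing, which we show can be wrong by an arbitrarily large factor. At a finite concentration $c$ of broad resonances, the diffusion constant acquires an additional factor $1-c$.

---

Efetov's supersymmetric non-linear σ-model [1] describes diffusion, mesoscopic fluctuations and localization with a single action. Prompted by the slow diffusion of light among Mie scatterers [2], Elattari, Kagalovsky and Weidenmüller (EKW) [3,4] added resonances to the slice model of a disordered sample [5]. In a saddle-point approximation they found Efetov's action with the level spacing $\Delta$ replaced by $\Delta_{\rm eff}$. This gives the diffusion constant $D=D_0\Delta_{\rm eff}/\Delta$ and an unchanged conductance. They assumed a resonance width $\Gamma\gg\Delta_{\rm eff}$ and far fewer resonances than orbitals.

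We obtain three results. (i) We prove convergence to a σ-model, with an error estimate and without any condition on $\Gamma/\Delta_{\rm eff}$. (ii) We calculate exactly by how much the rescaling rule fails for a long-time observable. (iii) We find the action at finite concentration, where the conductance does change.

The closest rigorous work is that of M. and T. Shcherbina [6], whose scaling of the couplings we adopt. They derived the σ-model for unitary symmetry and two Green functions, for energies $|E|\le\sqrt2$, and later added a finite-rank absorbing term. For orthogonal symmetry, the case relevant to light, the rigorous supersymmetric results known to us concern the density of states and moments of characteristic polynomials [7]. These do not involve the non-compact saddle-point manifold. We know of no earlier proof of the orthogonal σ-model for coupled slices, even without resonances.

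Our starting point is superbosonization [8]. The suppression of subleading saddles by an excess of fermionic zero modes is a known idea [9], and local stationary phase on supermanifolds is treated in Ref. [10]. We supply the estimates that control the whole non-compact integral.

We first define the model. There are $n$ slices with $N$ orbitals each. The Hamiltonian $H_0$ is real symmetric, with otherwise independent centered Gaussian entries. Their variance is $(1+\delta_{\mu\nu})/N$ within a slice and $J_{xy}/N^2$ between slices $x\ne y$, with arbitrary $J_{xy}\ge0$. Energies are written as $s/N$ with $s$ fixed. We thus work at the band center, as in Ref. [3], and $\Delta=\pi$ in the units of $s$.

Two kinds of states are attached to the slices.

- There are $M$ *ports*, with $M$ fixed. Each is coupled to one slice by a column of a matrix $U$, with Gaussian entries of variance $1/N$.
- Each slice carries $cN$ *broad resonances* at energy zero, where $0\le c<1$ and $cN$ is an integer. They are coupled to it by a matrix $B$ with Gaussian entries of variance $w^2/N$, $w>0$.

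All these entries are centered and independent. The inverse propagator is

$$
\mathbf D(s,t)=\begin{pmatrix}s/N-H_0&-B&-U\\-B^T&s/N&0\\-U^T&0&t\end{pmatrix},\tag{1}
$$

where $t$ is a complex symmetric $M\times M$ matrix. A port with constant imaginary $t$ is a lead channel. A port with $t=(s-\varepsilon)/\Gamma$ is a resonance of energy $\varepsilon$ and width $\Gamma$, as a rescaling of its row and column shows. The model of EKW has $c=0$, with the $\varepsilon$'s given by the eigenvalues of their matrix $N(E_1+H_{\rm res})$. Their non-random coupling matrix is treated below.

For any $k\ge1$, put $p=2k$ and

$$
Z_N=\Big\langle\prod_{\alpha=1}^{p}\frac{\det\mathbf D(s'_\alpha,t'_\alpha)}{\det\mathbf D(s_\alpha,t_\alpha)}\Big\rangle .\tag{2}
$$

The imaginary parts of all arguments are positive definite for $\alpha\le k$ and negative definite for $\alpha>k$. Derivatives of $Z_N$ generate the correlation functions of the resolvent trace and of the scattering matrix to all orders.

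We use supervectors with $2p$ real commuting and $2p$ anticommuting components. Their scalar product $\bar\psi\psi=\psi^T\mathsf g\,\psi$ is built from $L={\rm diag}(1_p,-1_p)$ in the bosonic sector and the standard symplectic form in the fermionic sector. Its symmetry group is OSp, with ordinary subgroup $G_0={\rm O}(p,p)\times{\rm USp}(2p)$. The supertrace trg counts bosons positively, and detg is the superdeterminant. We put

$$
\Lambda={\rm diag}(L\,|\,L),\qquad \hat s={\rm diag}(s_1,s_1,\dots,s_p,s_p\,|\,s_1',s_1',\dots,s_p',s_p'),
$$

and define $\hat t$ in the same way as $\hat s$. Gaussian integrals are normalized by $\int d\psi\,e^{i\bar\psi\mathcal A\psi/2}={\rm detg}^{-1/2}\mathcal A$, with value 1 at $\mathcal A=i\Lambda$.

Let $r=\sqrt{1-c}$. The $N$ supervectors of a slice form the rows of a matrix $\Psi$ and define the $\mathsf g$-self-adjoint supermatrix $X=\Psi^T\Psi\,\mathsf g/(Nr)$. We need the following theorem from Sec. 1.2 of Ref. [8]. If $N\ge2p$, $F$ is entire, and $F(X(\Psi))$ is a Schwartz function of $\Psi$, then

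$$
\int d\Psi\,F(X(\Psi))=K_N\int_\Omega dX\;{\rm detg}^{(N-1)/2}(X)\,F(X).\tag{3}
$$

On $\Omega$, the boson–boson block of $X$ is $AL$ with $A$ real symmetric and positive. The fermion–fermion block $Y$ is unitary and self-dual. We call the odd entries $\sigma$. The measure $dX$ is flat, and the root equals 1 at $X=\Lambda$.

We have specialized the theorem to equal numbers of bosons and fermions. The invariant measure of Ref. [8] is then proportional to $dX\,{\rm detg}^{-1/2}X$, rescalings of $\Psi$ have unit Berezinian, and $|K_N|$ is independent of $N$.

We write the ratio in Eq. (2) as a Gaussian superintegral and take the average. The result contains the following factors:

- $\exp(-\frac14r^2N\,{\rm trg}X_x^2)$ from each diagonal block of $H_0$;
- $\exp(-\frac12r^2J_{xy}{\rm trg}X_xX_y)$ from each pair of slices;
- $\exp(-\frac12r\bar\psi X_x\psi)$ from each port with supervector $\psi$, and the same with $r\to w^2r$ from each broad resonance.

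The exponent is a polynomial, so Eq. (3) applies to each slice in turn. We then integrate over the $\psi$'s. The imaginary parts of $s$ and $t$ ensure absolute convergence for large $N$. The broad resonances of one slice give

$$
{\rm detg}^{-cN/2}(\hat s/N+iw^2rX)={\rm detg}^{-cN/2}(X)\,g_N(X),
$$

where $g_N={\rm detg}^{-cN/2}(1+\mathsf BX^{-1}/N)$ and $\mathsf B=-i\hat s/(w^2r)$. Hence, exactly,

$$
Z_N=K_N^n\int\prod_x\big[dX_x\,\mathcal W_{r^2N}(X_x)\big]\,f_N,\qquad
\mathcal W_N={\rm detg}^{(N-1)/2}(X)\,e^{-N{\rm trg}X^2/4},\tag{4}
$$

$$
f_N=\exp\Big[-\frac{r^2}2\sum_{x<y}J_{xy}{\rm trg}X_xX_y+\frac{ir}2\sum_x{\rm trg}\,\hat sX_x\Big]\,{\rm detg}^{-1/2}(\hat t+ir\mathbf X)\prod_xg_N(X_x).\tag{5}
$$

Here $\mathbf X$ acts as $X_x$ on each port of slice $x$.

Call a function *admissible* if its Grassmann coefficients, and their derivatives up to a sufficiently high fixed order, are bounded by

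$$
C_f\prod_x\big(1+\|A_x\|+\|A_x^{-1}\|\big)^C\,e^{-\eta\,{\rm tr}A_x}\tag{6}
$$

for some $\eta>0$. Throughout, $C$ and $a$ denote positive constants independent of $N$. The function $f_N$ is admissible uniformly in $N$, as we now check factor by factor.

The term containing $\hat s$ supplies the exponential decay. The coupling term causes no growth, because ${\rm tr}(A_xLA_yL)\ge0$. The bosonic block of $(\hat t+ir\mathbf X)L$ has an imaginary part bounded below by a positive constant. Its inverse and its inverse determinant are therefore bounded, and the fermionic integral is a polynomial in that inverse, $Y$ and $\sigma$.

For the last factor we use

$$
\ln g_N=-\frac c2\int_0^1du\;{\rm trg}\,\mathsf B\,(X+u\mathsf B/N)^{-1}.
$$

The bosonic block of $\mathsf BL$ has positive real part. Adding a positive multiple of it to $A$ gives a matrix with determinant at least $\det A$ in modulus, and with inverse at most $\|A^{-1}\|$ in norm. The fermionic inverse is bounded for large $N$. Thus $\ln g_N=-\frac c2{\rm trg}\,\mathsf BX^{-1}+O(1/N)$, with polynomially bounded coefficients and derivatives. At $\sigma=0$, both $\ln g_N$ and its limit have real parts bounded above. Consequently $f_N=f_\infty+O(1/N)$ in the sense of the bound (6).

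The mechanism of the limit is best seen for a single slice. Let $Q$ range over the OSp orbit of $\Lambda$, so that $Q^2=1$, and let $d\mu(Q)$ be the invariant measure. For $k=1$ this is Efetov's manifold of $8\times8$ supermatrices. We claim that for admissible $f$,

$$
\int_\Omega dX\,\mathcal W_N(X)f(X)=\mathcal C\int d\mu(Q)\,f(Q)+O(C_f/N),\tag{7}
$$

with $\mathcal C$ independent of $N$ and $f$. The proof has three steps.

First, we discard the region away from the saddles. Let $\xi_1,\dots,\xi_{2p}$ be the eigenvalues of $AL$. They are real, and $p$ of them are positive. Let $e^{i\vartheta_1},\dots,e^{i\vartheta_p}$ be the doubly degenerate eigenvalues of $Y$. At $\sigma=0$,

$$
|\mathcal W_N|=(\det A)^{-1/2}e^{-N\Phi},\qquad
\Phi=\frac14\sum_{j=1}^{2p}(\xi_j^2-1-\ln\xi_j^2)+\sum_{j=1}^p\sin^2\vartheta_j\ \ge0 .\tag{8}
$$

Integration over $\sigma$ only adds factors polynomial in $N$, $\|A\|$ and $\|A^{-1}\|$. Since $e^{-\Phi}\le e^{p/2}(\det A)^{1/2}$, a fixed power of $e^{-\Phi}$ absorbs the singularity at $\det A=0$. By the bound (6), the region $\Phi\ge\delta$ contributes $O(C_fN^Ce^{-N\delta})$ for any $\delta>0$. We may therefore insert a smooth cutoff $\theta(\Phi)$, equal to 1 for $\Phi\le\delta$ and to 0 for $\Phi\ge2\delta$.

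Second, we remove the non-compactness. Conjugation by $G_0$ preserves $dX$, $\mathcal W_N$ and $\Phi$, and it can be used to diagonalize $AL$ and $Y$. The set $\Phi\le2\delta$ is thus swept out by $G_0$ from a compact set. The action is proper because $A>0$.

Take a smooth bump function of $(A,Y)$ that is positive on this compact set. Divide it by its integral over $G_0$ and multiply by $\theta(\Phi)$. This gives a compactly supported $\varphi$ with $\int dg\,\varphi(gXg^{-1})=\theta(\Phi)$. Hence

$$
\int dX\,\mathcal W_N\,\theta f=\int_{G_0}dg\int dX\,\mathcal W_NF_g,\qquad F_g(X)=\varphi(X)f(g^{-1}Xg).\tag{9}
$$

On the support of $\varphi$, the matrix $A$ belonging to $g^{-1}Xg$ has trace at least $a\|g\|^2$. The required derivatives of $F_g$ are therefore bounded by a constant times $C_f\|g\|^Ce^{-a\eta\|g\|^2}$. This is integrable over $G_0$, whose volume grows polynomially in $\|g\|$. The same partition of unity defines the non-compact integral on the right of Eq. (7). It thus suffices to prove Eq. (7) for functions $F$ supported in a fixed compact set, with an error $O(\|F\|/N)$. Here $\|F\|$ is the supremum of finitely many derivatives.

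Third, we integrate over the massive modes. The function $\Phi$ vanishes exactly on the $G_0$ orbits of

$$
\Lambda_l={\rm diag}(L\,|\,1_{2l},-1_{2p-2l}),\qquad l=0,\dots,p,
$$

and $\Lambda_k=\Lambda$. For small $\delta$, a finite partition of unity and $G_0$ invariance let us assume that $F$ is supported near one $\Lambda_l$. There we write

$$
X=e^q\Lambda_le^Pe^{-q}.
$$

The generator $q$ of OSp anticommutes with $\Lambda_l$, while $P$ is self-adjoint and commutes with $\Lambda_l$. The differential $(q,P)\mapsto2q\Lambda_l+\Lambda_lP$ is invertible, so these are local coordinates. On the ordinary part of $\Omega$, $q$ lies in the Lie algebra of $G_0$, the bosonic block of $P$ is real symmetric, and its fermionic block is anti-Hermitian. Because $F$ has compact support, this change of variables produces no boundary terms. The weight becomes

$$
\mathcal W_N=\pm e^{-\frac12{\rm trg}P-N\mathcal S(P)},\qquad
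\mathcal S=\tfrac14{\rm trg}(e^{2P}-1-2P)=\tfrac12{\rm trg}P^2+O(P^3),\tag{10}
$$

with the plus sign for $l=k$. When the odd variables vanish, ${\rm Re}\,\mathcal S=\Phi\ge a|P|^2$.

We rescale all entries of $P$, even and odd, by $h=N^{-1/2}$. A self-adjoint block of size $(b|b')$ has $b(b+1)/2+b'(b'-1)/2$ even entries and $bb'$ odd ones. The excess of even entries is $(b-b')(b-b'+1)/2$. The two blocks of $P$ have $b-b'=\pm2(k-l)$, so the Berezinian of the rescaling is

$$
h^{4(k-l)^2}=N^{-2(k-l)^2}.\tag{11}
$$

The rescaled integrand is smooth in $h$, because

$$
h^{-2}\mathcal S(hP)=\int_0^1(1-u)\,\mathcal S''(uhP)[P,P]\,du .
$$

Its Grassmann coefficients and their first two $h$-derivatives are bounded by a constant times $\|F\|(1+|P|)^Ce^{-a|P|^2}$, uniformly in $h$. We expand in $h$. The first-order term is odd in $P$ and integrates to zero, and the remainder is $O(\|F\|/N)$. The zeroth-order term is a non-degenerate Gaussian integral times an integral of $F$ over $q$ at $P=0$. By Eq. (11), the saddles with $l\ne k$ contribute only $O(N^{-2})$.

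The limit is therefore the integral of $F$ against a smooth Berezin form on the orbit of $\Lambda$. Both $dX$ and $\mathcal W_N$ are OSp invariant, so $\int dX\,\mathcal W_N\,vF=0$ for every generator $v$. The limiting form inherits this invariance. Since the orbit is connected and homogeneous, the form is a constant multiple of $d\mu$. This proves Eq. (7).

To fix the constant, take one slice with $M=c=0$ and $\hat s=2i\Lambda$. Then $Z_N=1$ and $f_N=e^{-{\rm trg}\Lambda X}$. We may therefore normalize $d\mu$ by $\int d\mu\,e^{-{\rm trg}\Lambda Q}=1$, and then $K_N\mathcal C=1+O(1/N)$.

For $n$ slices, the same three steps apply on $\Omega^n$, with the group $G_0^n$ and with $\Phi$ summed over slices. The saddle $(l_1,\dots,l_n)$ carries the factor $N^{-2\sum_x(k-l_x)^2}$, and the leading term gives the product measure. We insert $f_\infty$ and use $Q^{-1}=Q$ and ${\rm trg}Q^2=0$. This yields our main result.

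*For all fixed $n,k,M,J_{xy},c,w$, and locally uniformly in the arguments allowed in Eq. (2),*

$$
Z_N=\int\prod_xd\mu(Q_x)\;e^{-\mathcal L[Q]}+O(1/N),\tag{12}
$$

$$
\mathcal L=-\frac{1-c}4\sum_{x<y}J_{xy}\,{\rm trg}(Q_x-Q_y)^2-\frac{i\nu}2\sum_x{\rm trg}\,\hat sQ_x+\frac12{\rm trg}\ln(\hat t+ir\mathbf Q),\tag{13}
$$

*where $r=\sqrt{1-c}$ and $\nu=r+c/(w^2r)$.*

Both sides of Eq. (12) are holomorphic in the arguments, so all derivatives converge at the same rate. No condition is imposed on the widths of the resonances, or on whether the sample is metallic or localized.

EKW use a non-random coupling matrix, which corresponds to orthonormal columns of $U$. *Equation (12) holds in that case too, with error $O(N^{-1/2})$.* By the orthogonal invariance of each slice, we may take these columns to form a Haar-distributed frame $O$. Let $\mathcal R(t)$ be the random ratio in Eq. (2) for this choice, with $t$ standing for all port arguments. A Gaussian $U$ equals $O\mathcal G^{1/2}$, with $\mathcal G=U^TU$ independent of $O$. It gives the ratio $\mathcal R(t_{\mathcal G})$, where $t_{\mathcal G}=\mathcal G^{-1/2}t\,\mathcal G^{-1/2}$.

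The port block of $\mathbf D^{-1}$ has the form $(t-\mathsf K)^{-1}$, where ${\rm Im}\,\mathsf K$ has the sign opposite to ${\rm Im}\,t$. Its norm is thus at most $\|({\rm Im}\,t)^{-1}\|$. Writing each change of $\det\mathbf D$ as an $M\times M$ determinant, we find

$$
|\mathcal R(\tilde t)-\mathcal R(t)|\le C\|\tilde t-t\|\,(1+\|\tilde t-t\|)^C\,|\mathcal R(t)|,\tag{14}
$$

provided the imaginary parts stay away from zero.

Now $\langle|\mathcal R(t_{\mathcal G})|^2\rangle$ is of the form (2) with $k$ doubled, so it is bounded. The event $\|\mathcal G-1\|\le\frac12$ fails with exponentially small probability. On this event, Eq. (14) gives $|\mathcal R(t)|\le C|\mathcal R(t_{\mathcal G})|$. By independence, $\langle|\mathcal R(t)|^2\rangle$ is bounded as well. Since $\langle\|\mathcal G-1\|^2\rangle=O(1/N)$, Eq. (14) and the Cauchy–Schwarz inequality prove the assertion. Equation (14) also bounds $\langle|\mathcal R|\rangle$ polynomially in ${\rm Re}\,t$. By dominated convergence, the limit may thus be averaged over a Gaussian $NH_{\rm res}$. No second saddle-point approximation is needed.

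To compare with Ref. [3], take $c=0$, $k=1$ and energies $s_\pm=E\pm\omega/2$ with ${\rm Im}\,\omega>0$. We set the sources to zero. Define $\mathcal Y=(\Lambda Q+Q\Lambda-2)/4$. For one port, write $\hat t=t_0+t_1\Lambda$ with $t_\pm=t_0\pm t_1$, and put $\mathcal A=t_1\Lambda+iQ$. Then $\mathcal A^2=(t_1+i)^2+4it_1\mathcal Y$. The generically invertible matrix $[\Lambda,Q]$ anticommutes with $\mathcal A$, so ${\rm detg}(t_0+\mathcal A)={\rm detg}(t_0-\mathcal A)$. It follows that

$$
{\rm detg}^2(\hat t+iQ)={\rm detg}(1+T\mathcal Y),\qquad T=\frac{-2i(t_+-t_-)}{(t_++i)(t_--i)} .
$$

Apart from the leads, the potential in each slice is therefore

$$
-\frac{i\omega}2{\rm trg}\,\mathcal Y+\frac14\sum_j{\rm trg}\ln(1+T_j\mathcal Y),\qquad
T_j=\frac{-2i\omega\Gamma_j}{(E-\varepsilon_j)^2+(\Gamma_j-i\omega/2)^2}.\tag{15}
$$

*Each resonance acts exactly as a lead with the complex transmission coefficient $T_j(\omega)$.* This resembles the fictitious leads used to model dephasing [11]. The term vanishes at $\omega=0$ for every width.

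A logarithm of this kind appears at an intermediate stage in Ref. [4], where it is linearized. For $|\omega|\ll\Gamma_j$ we have $T_j\simeq-2i\omega\tau_j$, with

$$
\tau_j=\frac{\Gamma_j}{(E-\varepsilon_j)^2+\Gamma_j^2}.
$$

To first order in $T_j$, Eq. (15) then replaces $\omega$ by $\rho\omega$, where $\rho=1+\sum_j\tau_j=\Delta/\Delta_{\rm eff}$. This is the action of EKW, with $D_0=2J$ for a uniform chain.

The higher orders have observable effects. Attach two weakly coupled leads $a,b$ to a single slice. With $N\to\infty$ taken first, define the transmitted intensity

$$
\Pi(\eta)=\lim_{T_a,T_b\to0}\frac{4\langle|S_{ab}(E+i\eta)|^2\rangle}{T_aT_b}.
$$

The limit of $\eta\Pi$ for $\eta\to0$ measures the intensity that remains at long times. At $\omega=2i\eta$, all $T_j$ lie in $(0,1]$. The σ-model integral is then the one evaluated by Verbaarschot, Weidenmüller and Zirnbauer [12], with the resonances as additional channels. Their formula gives

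$$
\Pi=\frac12\int_0^\infty\!d\mu_1\int_0^\infty\!d\mu_2\int_0^1\!d\mu\;
\frac{\mu(1-\mu)\,|\mu_1-\mu_2|\,[\mu_1(1+\mu_1)+\mu_2(1+\mu_2)+2\mu(1-\mu)]}{\sqrt{\mu_1(1+\mu_1)\mu_2(1+\mu_2)}\;(\mu+\mu_1)^2(\mu+\mu_2)^2}\,\mathcal F,\tag{16}
$$

$$
\mathcal F=e^{-2\eta(\mu_1+\mu_2+2\mu)}\prod_j\frac{1-T_j\mu}{\sqrt{(1+T_j\mu_1)(1+T_j\mu_2)}} .
$$

By symmetry we take $\mu_2<\mu_1$ and drop the factor $\frac12$. The region $\mu_1<1$ contributes $O(1)$. For $\mu_1\ge1$, the fraction in Eq. (16) is bounded by a constant times

$$
I(\mu,\mu_2)=\frac{\mu(1-\mu)}{\sqrt{\mu_2(1+\mu_2)}\,(\mu+\mu_2)^2},
$$

and it tends to $I$ as $\mu_1\to\infty$. With $\mu_2=\sinh^2(u/2)$,

$$
\iint I\,d\mu\,d\mu_2=\int_0^\infty\big[2\cosh u\,\ln\coth\tfrac u2-2\big]du=\big[2\sinh u\,\ln\coth\tfrac u2\big]_0^\infty=2 .
$$

We put $\zeta=2\eta\mu_1$. Then $\mathcal F\le e^{-\zeta}$ and $T_j\mu_1\to2\tau_j\zeta$, so dominated convergence gives

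$$
\lim_{\eta\to0}\eta\,\Pi=\int_0^\infty d\zeta\,e^{-\zeta}\prod_j(1+2\tau_j\zeta)^{-1/2}=\Big\langle\frac1\Theta\Big\rangle,\qquad \Theta=1+\sum_j\tau_j\chi_j^2 .\tag{17}
$$

The $\chi_j$ are independent standard Gaussian variables. One may read $\tau_j\chi_j^2$ as the fluctuating intensity that an eigenmode stores in resonance $j$. Related exact results for a single doorway state are given in Ref. [13].

The same calculation with the action of EKW gives $1/\rho=1/\langle\Theta\rangle$. The relative discrepancy obeys

$$
\rho\Big\langle\frac1\Theta\Big\rangle-1=\frac1\rho\Big\langle\frac{(\Theta-\rho)^2}{\Theta}\Big\rangle
\ \ge\ \frac{\langle(\Theta-\rho)^2\rangle^2}{\rho\,\langle\Theta(\Theta-\rho)^2\rangle}\ \ge\ \frac25\sum_j\frac{\tau_j^2}{\rho^2}.\tag{18}
$$

We have used the Cauchy–Schwarz inequality, the central moments $2\sum\tau_j^2$ and $8\sum\tau_j^3$ of $\Theta$, and $\tau_j\le\rho$. For identical resonances at $E=\varepsilon$, the lower bound equals

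$$
\frac{2}{5\pi}\,\frac{\Delta_{\rm eff}}{\Gamma}\Big(1-\frac{\Delta_{\rm eff}}\Delta\Big).
$$

*The condition $\Gamma\gg\Delta_{\rm eff}$ is therefore necessary for the rescaling rule at the resonance center, whenever the enhancement is appreciable.* For one resonance with $\Gamma\ll\Delta$, Eq. (17) exceeds the rescaled value by the unbounded factor $\sqrt{\Delta/2\Gamma}$, asymptotically.

We turn finally to finite concentration. For $c>0$ and no narrow resonances, Eq. (13) has exactly Efetov's form. The level density is enhanced by $\Delta/\Delta_{\rm eff}=\nu$. The stiffness, which sets the bulk conductance, is reduced by the factor $1-c$. Hence

$$
D=(1-c)\,D_0\,\frac{\Delta_{\rm eff}}{\Delta},\qquad \frac{\Delta}{\Delta_{\rm eff}}=\sqrt{1-c}+\frac{c}{w^2\sqrt{1-c}} .\tag{19}
$$

The new factor has a simple origin. At zero energy, each resonance imposes one linear constraint on the wave function, so only $(1-c)N$ orbitals per slice carry current. The conductance is independent of the resonances only in the dilute limit considered by EKW.

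To summarize, we have proved the orthogonal supersymmetric σ-model for a network of slices with resonances, for correlation functions of every order. The action (13) holds for all resonance widths. It contains the rescaling of the level spacing as its linearization, and Eqs. (17) and (19) show how that rule changes for narrow and for dense resonances. The proof is confined to the band center, with the number of slices fixed as $N\to\infty$. It starts from the slice model and does not derive that model from the wave equation.

**References**

[1] K. B. Efetov, Adv. Phys. **32**, 53 (1983).

[2] M. P. van Albada, B. A. van Tiggelen, A. Lagendijk and A. Tip, Phys. Rev. Lett. **66**, 3132 (1991).

[3] B. Elattari, V. Kagalovsky and H. A. Weidenmüller, arXiv:cond-mat/9803100.

[4] B. Elattari, V. Kagalovsky and H. A. Weidenmüller, arXiv:cond-mat/9803115 and arXiv:cond-mat/9608097.

[5] S. Iida, H. A. Weidenmüller and J. A. Zuk, Ann. Phys. (N.Y.) **200**, 219 (1990).

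[6] M. Shcherbina and T. Shcherbina, arXiv:1802.03813 and arXiv:2112.04455.

[7] M. Shamis, arXiv:1307.3698; T. Shcherbina, arXiv:1410.3084 and arXiv:2011.13457.

[8] P. Littelmann, H.-J. Sommers and M. R. Zirnbauer, Commun. Math. Phys. **283**, 343 (2008), arXiv:0707.2929.

[9] M. R. Zirnbauer, J. Math. Phys. **37**, 4986 (1996); J. E. Bunder, K. B. Efetov, V. E. Kravtsov, O. M. Yevtushenko and M. R. Zirnbauer, arXiv:0707.2932.

[10] V. Zakharevich, arXiv:1701.01183.

[11] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **55**, 4695 (1997).

[12] J. J. M. Verbaarschot, H. A. Weidenmüller and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985).

[13] H. Kohler, H.-J. Sommers and S. Åberg, arXiv:0912.3174.
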